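\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title{Holomorphic differentials for groups of tame representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

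\begin{abstract}
Let a finite group $G$ act faithfully on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic two. For $G=A_4$ we decompose the holomorphic differentials of $X$ into indecomposable $kG$-modules, with no condition on the quotient curves or on the ramification. We do the same for the sections of every non-special equivariant line bundle. These formulas follow from a theorem for all $G$ with dihedral, semidihedral or generalized quaternion Sylow $2$-subgroups. It determines the module of sections in terms of explicit indecomposable modules for the inertia groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective irreducible curve over an algebraically closed field $k$, with a faithful action of a finite group $G$. Hecke \cite{Hecke} asked for the structure of $\HH^0(X,\Omega_X)$ as a $kG$-module. The answer is due to Chevalley and Weil \cite{CW} when $\#G$ is invertible in $k$. In characteristic $p$, groups with cyclic Sylow $p$-subgroups were treated by Bleher, Chinburg and Kontogeorgis \cite{BCK}. Bleher and Wood \cite{BW} extended this to polydifferentials and Riemann--Roch spaces.

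The next groups in order of difficulty are those of tame representation type. Here $p=2$, and the Sylow $2$-subgroups are dihedral, semidihedral or generalized quaternion \cite{BD}. Bleher and Camacho \cite{BC} settled totally ramified Klein four covers of $\mathbb{P}^1_k$, and obtained partial results over other base curves. Bleher and Bustos Gonzalez \cite[Theorem 3.16]{BBG} settled $G=A_4$ under two hypotheses on its Klein four subgroup $V$: the curve $X/V$ is a projective line, and $X\to X/V$ is totally ramified. They proposed the remaining groups of tame type as a program. For $p$-groups, Garnek \cite{Garnek} reduced Hecke's problem to Harbater--Katz--Gabber covers, assuming that the inertia groups are normal and that a certain global function exists.

The goal of this paper is to remove both hypotheses of \cite{BBG} and to treat all groups of tame representation type. From now on $k$ has characteristic two. Our result for $A_4$ is the following (see Theorem \ref{thm:A4} and Proposition \ref{prop:list} for the details).

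\begin{theorem}\label{thm:introA4}
Let $G=A_4$ act faithfully on $X$. Let $\cL$ be either $\Omega_X$ or a $G$-equivariant line bundle with $\HH^1(X,\cL)=0$. The multiplicity of each indecomposable $kG$-module in $\HH^0(X,\cL)$ is given by a closed formula. Besides the degree and the local orders and characters of $\cL$, the formula involves only
\begin{itemize}
\item[(i)] the genus of $X/G$, the lower ramification groups, and the action of the inertia groups on the cotangent spaces, and
\item[(ii)] at each point fixed by $V$, the value and the ramification index of one function $\Theta$, which is written down from the Artin--Schreier equations.
\end{itemize}
For $\cL=\Omega_X$, exactly five indecomposable modules occur in addition to those found in \cite{BBG}.
\end{theorem}

The data in (ii) correspond to the invariants $\lambda_y,\delta_y$ in the formulas of \cite{BBG}. They are not determined by (i), as we show in \S\ref{ss:ex2}. The summary \cite[Theorem 1.1]{BBG} should therefore be read as including them.

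In general we obtain the following result (see Theorems \ref{thm:local} and \ref{thm:main}).

\begin{theorem}\label{thm:introtame}
Suppose the Sylow $2$-subgroups of $G$ are dihedral, semidihedral or generalized quaternion. Let $\cL$ be a $G$-equivariant line bundle with $\HH^1(X,\cL)=0$. Up to projective summands, which are determined by the Brauer character, $\HH^0(X,\cL)$ is isomorphic to $\bigoplus_x\Ind_{G_x}^GW_x(\cL)$, where $x$ runs over the orbits of ramification points. Each $W_x(\cL)$ is an explicit direct sum of indecomposable $kG_x$-modules. It is read off from a list of local invariants whose length depends only on $\#G_x$. The same holds for $\Omega_X$, with one further summand that depends only on the inertia groups.
\end{theorem}

The local invariants are the least pole orders of the solutions of certain linear equations in the completed function field, together with some Laurent series obtained from these solutions. They are computed by Gaussian elimination. For non-abelian wild inertia groups we do not claim closed formulas for them. For a general $G$ we also do not decompose the induced modules further, since that is a question about $G$ and not about $X$.

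The invariants describe a gluing of intervals of integers. For dihedral inertia groups, its orbits give string and band modules. The use of linear relations on the socle follows Ringel \cite{Ringel}. For the other groups we modify the two generators of the group algebra so that they satisfy the dihedral relations, and we control the error by inequalities between ramification breaks. No classification of indecomposable modules is needed. The idea of splitting off the free module generated by an element of trace one and least pole order is taken from \cite{Garnek}.

The paper is organized as follows. In \S\ref{s:prelim} we reduce to a local problem, define the local invariants and estimate them. In \S\ref{s:main} we prove Theorem \ref{thm:introtame}, and in \S\ref{s:A4} we deduce the formulas for $A_4$. Examples are given in \S\ref{s:examples}. The appendix \S\ref{s:appendix} shows that our modules are indecomposable.

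\section{Preliminaries}\label{s:prelim}

The following assumptions are in force throughout.

\begin{assume}\label{ass:general}
The Sylow $2$-subgroup of each stabilizer $G_x$ is cyclic (possibly trivial), dihedral, semidihedral or generalized quaternion. The Klein four group counts as dihedral. We put $Z=X/G$, and $\cL$ is a $G$-equivariant line bundle on $X$. We fix a non-empty finite $G$-stable set $\cS\subset X$ containing all points with non-trivial stabilizer, and a set $\cS_0$ of representatives for its orbits.
\end{assume}

\subsection{Reduction to the completed stalks}

We write $N\sim N'$ if two $kG$-modules become isomorphic after adding projective modules of arbitrary dimension. For finite dimensional modules this means that the non-projective parts are isomorphic, by the Krull--Schmidt--Azumaya theorem. Let $\Syz N$ be the kernel of a projective cover of $N$, and let $\Delta$ be the kernel of the augmentation $k[\cS]\to k$. The next result should be compared with \cite[Theorem 1.2]{Garnek}.

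\begin{proposition}\label{prop:reduce}
If $\HH^1(X,\cL)=0$, then $\HH^0(X,\cL)\sim\bigoplus_{x\in\cS_0}\Ind_{G_x}^G\widehat{\cL}_x$. Moreover,
$$\HH^0(X,\Omega_X)\sim\Syz\Delta\oplus\HH^0(X,\Omega_X(\cS)).$$
\end{proposition}

\begin{proof}
The affine curve $U=X-\cS$ is \'etale over $U/G$, so it carries a function of trace one. By Higman's criterion, every $G$-equivariant $\mathcal{O}(U)$-module is projective over $kG$. This applies to $\cL(U)$, and to the direct sum over $x\in \cS$ of the spaces of formal Laurent sections of $\cL$. Let $Q(\cL)$ be the quotient of this direct sum by $\bigoplus_{x\in\cS}\widehat{\cL}_x$. There is an exact sequence
\begin{equation}\label{eq:cech}
0\to\HH^0(X,\cL)\to\cL(U)\to Q(\cL)\to\HH^1(X,\cL)\to0,
\end{equation}
and Schanuel's lemma gives the first claim. Residues give $Q(\Omega_X)\cong k[\cS]\oplus Q(\Omega_X(\cS))$, and the image of $\Omega_X(U)$ is $\Delta\oplus Q(\Omega_X(\cS))$. Schanuel's lemma now gives the second claim.
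\end{proof}

\subsection{The inertia group and its group algebra}

\begin{nota}\label{not:local}
Fix $x\in X$. Write $G_x=H\rtimes C$, where $H$ is a $2$-group of order $e$ and $C$ is cyclic of odd order. Let $J$ be the radical of $kH$. An eigenvector of $C$ is called \emph{homogeneous}, and its character is its \emph{weight}. Let $L$ be the completion of $k(X)$ at $x$, let $K=L^H=k((t))$ with $t$ homogeneous, and let $R=k[[t]]$.

The \emph{pole order} of $f\in L$ is $p(f)=-\ord_xf$. Projection to an eigenspace of $C$ does not increase it. An operator $D$ \emph{has depth $c$} if $p(Df)\le p(f)-c$ for all $f$.

For $1\ne g\in H$, let $\iota(g)$ be the largest $i$ such that $g$ lies in the lower ramification group $H_i$. For $N\le H$, put $T_N=\sum_{g\in N}g$ and $d_N=\sum_{1\neq g\in N}\iota(g)$. Put $T=T_H$ and $d=d_H$.
\end{nota}

We use the following standard facts (see \cite[Chapters III and IV]{Serre}). The operator $g+1$ has depth $\iota(g)$, and it lowers odd pole orders by exactly $\iota(g)$. The operator $T_N$ has depth $d_N$, and $T_Nf=1$ for some $f$ with $p(f)=d_N$. Every $f$ with $Tf\neq0$ generates $L$ freely over $KH$, because $T$ spans the socle of $KH$.

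For the rest of this section $H$ is not cyclic, and $e=2n$.

\begin{remark}\label{rem:algebra}
For $A,B\in J$ and $i\ge2$, write $A_i=\cdots BA$ and $B_i=\cdots AB$ for the alternating products of $i$ factors. One can choose $A,B$ such that $A_n=B_n=T$, such that the words $1,A,B,A_i,B_i$ $(2\le i<n)$, $T$ form a basis of $kH$, with those of length at least $i$ spanning $J^i$, and such that
$$\begin{array}{lll}
A^2=0,&B^2=0&\text{if $H$ is dihedral},\\
A^2=0,&B^2\in A_{n-1}+kT&\text{if $H$ is semidihedral},\\
A^2\in B_{n-1}+kT,&B^2\in A_{n-1}+kT&\text{if $H$ is generalized quaternion}.
\end{array}$$
These presentations are due to Bondarenko and Drozd \cite{BD} and to Dade \cite{Dade}; see also \cite{Benson} and \cite[Chapter III]{Erdmann}. We put $(\varepsilon_A,\varepsilon_B)=(0,0),(0,1),(1,1)$ in the three cases.

Unless $H$ is a Klein four group or $Q_8$, the group $C$ centralizes $H$. In these two cases we choose generators $\sigma,\tau$ such that $C$ permutes $\sigma,\tau,\sigma\tau$, and a primitive cube root of unity $\zeta$. We then take
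\begin{equation}\label{eq:AB}
A=\sigma+\zeta^2\tau+\zeta\sigma\tau,\qquad B=\sigma+\zeta\tau+\zeta^2\sigma\tau .
\end{equation}
Thus $A$ and $B$ are always homogeneous. For $Q_8$, with central involution $z$, one computes
\begin{equation}\label{eq:Q8}
A^2=B_3=(1+z)B,\qquad B^2=A_3=(1+z)A,\qquad A_2+B_2=1+z+T.
\end{equation}
\end{remark}

\subsection{The Klein four subextension}

Let $\Phi$ be the Frattini subgroup of $H$. It is cyclic of order $q=n/2$. Put $F=L^\Phi$, and let $m\le M$ be the upper breaks of the Klein four extension $F/K$. The next lemma is a variant of \cite[Remark 2.7]{BC}.

\begin{lemma}\label{lem:klein}
There is a $K$-basis $1,w,u_1,u_1w$ of $F$ with pole orders $0,qm,2qM,q(2M+m)$ and the following properties. The trace of $u_1w$ from $F$ to $K$ is $1$. The vectors $(Aw,Bw)$ and $(Au_1,Bu_1)$ form a basis of $R^2$. For $D\in J$,
\begin{equation}\label{eq:leibniz}
D(u_1w)\equiv D(u_1)w+D(w)u_1\pmod R .
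\end{equation}
\end{lemma}

\begin{proof}
Write $F=K(u_1,u_2)$ with $u_i^2+u_i=\alpha_i$, where $\alpha_1,\alpha_2,\alpha_1+\alpha_2$ have the odd pole orders $M,m,M$ in $K$. Since $K=K^2\oplus K^2\alpha_1$, we have $\alpha_2=\theta^2\alpha_1+\eta^2$ with $\theta^2=d\alpha_2/d\alpha_1$. Here $\ord_t\theta=(M-m)/2$, $\theta(0)\ne1$ and $p(\eta)<2qm$. The element $w=u_2+\theta u_1+\eta$ satisfies $w^2+w=(\theta^2+\theta)u_1+\eta$, so $p(w)=qm$. The other claims follow from $(g+1)u_i\in\mathbb{F}_2$ and $(g+1)w=(g+1)u_2+\theta\,(g+1)u_1$.
\end{proof}

The four pole orders are distinct modulo $e$. Hence $J$ has depth $qm$ on $F$. We define
$$\Theta=Bw/Aw\in K\cup\{\infty\}.$$
Suppose $A,B$ are as in (\ref{eq:AB}). Let $\alpha$ and $\beta$ be those of $\alpha_1,\alpha_2,\alpha_1+\alpha_2$ that define the subfields of $F$ fixed by $\sigma$ and by $\tau$. The expression $(Dw)^2d\alpha_1=(Du_2)^2d\alpha_1+(Du_1)^2d\alpha_2$ is invariant under $\mathrm{GL}_2(\mathbb{F}_2)$. Therefore
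\begin{equation}\label{eq:Theta}
\Theta^2=\frac{\zeta^2\,d\alpha+d\beta}{\zeta\,d\alpha+d\beta}.
\end{equation}
In particular, $\Theta$ is then a unit if $m<M$. If $H=Q_8$, we replace $\zeta$ by $\zeta^2$ if necessary so that $\Theta\in R$.

\begin{remark}\label{rem:breaks}
Suppose $H$ is not abelian, and let $i$ be maximal with $H_i\not\subset\Phi$. Then $H/H_i$ is cyclic, so $\Phi=[H,H_i]\subset H_{i+m+1}$ by \cite[IV, Proposition 10]{Serre}. Hence $\Phi$ is a ramification group. It follows that $\iota$ takes the values $m$ and $2M-m$ outside $\Phi$, and that $\iota>2M$ on $\Phi$.

The upper breaks of a cyclic extension of degree four in characteristic two have ratio at least $2$. So $\iota(g^2)\ge3\iota(g)$ whenever $g^2\neq1$. Thus $d_\Phi>2qM$ if $n\ge8$. For $H=Q_8$, the number $b:=\iota(z)=d_\Phi$ satisfies $b\ge3(2M-m)$.
\end{remark}

\subsection{The local invariants}

Choose $f_1$ with $T_\Phi f_1=1$ and $p(f_1)=d_\Phi$. Let $f_0$ be the $C$-invariant component of $u_1wf_1$. Then $Tf_0=1$ and $p(f_0)=d_\Phi+q(2M+m)=d$. Put
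$$v=A^2f_0,\qquad u=B^2f_0 .$$
The words of Remark \ref{rem:algebra}, applied to $f_0$, form a $K$-basis of $L$. Let $A_1,B_1$ be the $K$-linear operators that agree with $A,B$ on this basis, except that $A_1(Af_0)=0=B_1(Bf_0)$. They satisfy $A_1^2=B_1^2=0$, and their alternating products of $i\ge2$ factors are again $A_i$ and $B_i$. On $\ker T$ we have
\begin{equation}\label{eq:untwist}
A=A_1+vB_{n-1},\qquad B=B_1+uA_{n-1}.
\end{equation}
If $H$ is dihedral, then $A_1=A$ and $B_1=B$.

\begin{lemma}\label{lem:uv}
Suppose $H$ is not dihedral.
\begin{itemize}
\item[(a)] We have $Au=0$, $Bu=1$, $p(u)\le2qM$ and $e\nmid p(u)$. If $\varepsilon_A=1$, the same holds for $v$, with $A$ and $B$ interchanged.
\item[(b)] The ideal $J^{n-1}$ has depth $d_\Phi+qm\ge2qM$, and $A_1,B_1$ have depth $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $T_\Phi\in J^{n-2}$, comparing dimensions gives $J^{n-1}=JT_\Phi$. So $B^2=DT_\Phi$ with $D\in J-J^2$. By (\ref{eq:leibniz}), the pole order of $B^2(u_1wf_1)=D(u_1w)$ is at most $2qM$ and is not divisible by $e$. This element and $u$ both satisfy $Af=0$ and $Bf=1$, so they differ by an element of $K$. As $u$ is a homogeneous component of $D(u_1w)$, they have the same pole order. This proves (a).

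The first claim of (b) follows from $J^{n-1}=JT_\Phi$ and Remark \ref{rem:breaks}. The second follows from (\ref{eq:untwist}), because the projection $f\mapsto f+T(f)f_0$ onto $\ker T$ has depth $0$.
\end{proof}

Any $C$-invariant $f_0$ with $Tf_0=1$ and $p(f_0)=d$ for which (a) holds serves equally well below.

\begin{definition}\label{def:invariants}
For $0\le i,j<n$, let $L_{ij}=\ker A_{i+1}\cap\ker B_{j+1}\subset L$. Define
$$\mu_{ij}=\min\{p(f):f\in L_{ij},\ A_if=1\}\quad(i\ge1),\qquad
\nu_{ij}=\min\{p(f):f\in L_{ij},\ B_jf=1\}\quad(j\ge1).$$
Let $f_{ij}$ and $f'_{ij}$ be homogeneous elements attaining these minima. For $i,j\ge1$, put $\theta_{ij}=B_jf_{ij}\in K$. Write $\mu_i=\mu_{i,n-1}$, $\nu_j=\nu_{n-1,j}$ and $\mu_n=\nu_n=d$. For $i,j\ge1$, define the intervals of integers
$$\cA_{ij}=[\mu_{ij},\mu_{i,j-1}),\quad\cA_{i0}=[\mu_{i0},\nu_{i+1}),\quad
\cB_{ij}=[\nu_{ij},\nu_{i-1,j}),\quad\cB_{0j}=[\nu_{0j},\mu_{j+1}).$$
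\end{definition}

The basis of words shows that $L_{00}=K$ and $L_{n-1,n-1}=\ker T$. It also shows that $A_i$ and $B_j$ map $L_{ij}$ onto $K$, with kernels $L_{i-1,j}$ and $L_{i,j-1}$. If $B_{i+1}f=1$, then $B_1f\in L_{i0}$ and $A_iB_1f=1$. Hence
$$0\le\mu_i=\mu_{i,n-1}\le\dots\le\mu_{i1}\le\mu_{i0}\le\nu_{i+1},$$
and symmetrically. Consequently the $\cA_{ij}$ with $i$ odd and the $\cB_{ij}$ with $j$ even partition $[\mu_1,d)$. The other intervals partition $[\nu_1,d)$.

\begin{lemma}\label{lem:intervals}
For $i,j\ge1$, the intervals $\cA_{ij}$ and $\cB_{ij}$ both have length $\max\{0,\nu_{i-1,j}-\mu_{ij}+p(\theta_{ij})\}$. If they are not empty, then $\nu_{ij}=\mu_{ij}-p(\theta_{ij})$.
\end{lemma}

\begin{proof}
Let $c,c'\in K$, and let $f\in L_{ij}$ satisfy $A_if=c$ and $B_jf=c'$. Then $p(f)\ge p(cf_{ij})$, and hence $p(f)\ge p(f+cf_{ij})$. Therefore
$$p(f)\ge\max\{\mu_{ij}+p(c),\ \nu_{i-1,j}+p(c'+\theta_{ij}c)\},$$
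with equality for $f=cf_{ij}+(c'+\theta_{ij}c)f'_{i-1,j}$. Taking $(c,c')=(1,0)$ gives $\mu_{i,j-1}=\max\{\mu_{ij},\nu_{i-1,j}+p(\theta_{ij})\}$. Taking $c'=1$ and minimizing over $c$ gives $\nu_{ij}=\min\{\nu_{i-1,j},\mu_{ij}-p(\theta_{ij})\}$.
\end{proof}

Whenever these intervals are not empty, we take $f'_{ij}=f_{ij}/\theta_{ij}$.

We have $L_{11}=K+Kw+Ku_1$. If $\Theta\in R$, then Lemmas \ref{lem:klein} and \ref{lem:intervals} give
\begin{equation}\label{eq:klein}
\mu_{11}=qm,\quad\nu_{11}=qm+h,\quad\mu_{10}=2qM-h,\quad\nu_{01}=2qM,\quad p(\theta_{11}-\Theta)\le qm-2qM,
\end{equation}
where $h=\min\{-p(\Theta),2qM-qm\}$.

\subsection{Estimates for semidihedral and quaternion extensions}

In this subsection $H$ is not dihedral. We put $\ell=5$ if $n\ge8$, and $\ell=3$ if $H=Q_8$. We also put $\varrho=\mu_{n-1,1}-\nu_{n-1,1}$.

\begin{lemma}\label{lem:squarezero}
Let $K\subsetneq L'\subset L$ be a field, with normalized pole order $p'$. Let $D$ be a $K$-linear operator on $L'$ with $D^2=0$ and $D1=0$ that lowers odd pole orders by exactly $c$. Then $Df=1$ for some $f$ with $p'(f)=c$.
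\end{lemma}

\begin{proof}
The odd powers of a uniformizer with exponents between $0$ and $[L':K]$ span a subspace of half the dimension. Its non-zero elements have odd pole order, so $D$ maps it isomorphically onto $\ker D$.
\end{proof}

\begin{lemma}\label{lem:estimates}
\begin{itemize}
\item[(a)] We have $\mu_\ell\le\nu_{n-1}$, and $J^{\ell-1}$ has depth $\mu_{1,n-3}$.
\item[(b)] Suppose $n\ge8$, or $H=Q_8$ and $\nu_{21}\le2m$. Then $\nu_\ell\le\mu_{n-1,1}$, and $J^{\ell-1}$ has depth $\nu_{n-2,1}$.
\item[(c)] If $H=Q_8$, then $\mu_{31}\ge d-\nu_{21}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge8$, and let $z$ be the central involution. Choose generators $\sigma,\tau$ with $\sigma^2,\tau^2\in\langle z\rangle$. Since $z+1$, $A^2$ and $B^2$ lie in $J^3$, we may assume that $A$ and $B$ are scalar multiples of $\sigma+1$ and $\tau+1$ modulo $J^2$.

Let $1\ne N\le\Phi$. Then $N$ is a ramification group, so the breaks of $\sigma,\tau$ on $L^N$ are $\iota(\sigma),\iota(\tau)$. On $L^N$ we have $\sigma^2=\tau^2=1$ and $A^2=0$, and $J^2$ has normalized depth $\iota(\sigma)+\iota(\tau)$. Lemma \ref{lem:squarezero} gives $f\in L^N$ with $Af=1$ and $p(f)=\#N\cdot\iota(\sigma)$. We use this for two choices of $N$.

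For $N=\langle z\rangle$ we have $f\in J^{n/2}L$, so $f\in L_{1,n-3}$ and $\mu_{1,n-3}\le2\iota(\sigma)$. On the other hand, $J^2$ has depth $\iota(\sigma)$ on $L$, so $J^4$ has depth $2\iota(\sigma)$.

For $N$ of index two in $\Phi$, choose $f_2$ with $T_Nf_2=1$ and $p(f_2)=d_N$. Then $AT_N(ff_2)=1$, and $AT_N\in AJ^4=A_5\,kH$. Hence $\mu_5\le d_N+\#N\cdot\iota(\sigma)<d_\Phi\le\nu_{n-1}$.

This proves (a) for $n\ge8$. The same argument applied to $B$ proves (b).

Now let $H=Q_8$, so that $d=b+4M+2m$. Choose a homogeneous $y$ with $(1+z)y=1$ and $p(y)=b$. The ideal $J^2$ has depth $2m=\mu_{11}$. By (\ref{eq:Q8}) and Lemma \ref{lem:uv}, $\mu_3\le p(yf_{11})=b+2m\le\nu_3$. This proves (a).

Since $L_{31}=BL$, we have $f_{31}=Bf$ with $Tf=1$. The adjoint of $B$ for the trace form is $zB$, so $T(f'_{21}f_{31})=Tf=1$. This proves (c). If $\nu_{21}\le2m$, it follows that $\nu_3\le p(yu)\le d-2m\le\mu_{31}$, which proves (b).
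\end{proof}

Two kinds of $Q_8$-extensions remain. The first has $b=3m$; it occurs on the supersingular elliptic curve. For the second, we call $x$ \emph{exceptional} if $H=Q_8$, $b>3m$ and $\nu_{21}>2m$.

\begin{lemma}\label{lem:Q8}
Let $H=Q_8$, and put $a=m+h/2$, with $h$ as in $(\ref{eq:klein})$.
\begin{itemize}
\item[(a)] Suppose $b=3m$. Then $f_0$ and the $f_{ij},f'_{ij}$ can be chosen such that $u$, $v$ and all $f_{ij},f'_{ij}$ lie in a $kH$-submodule $E$ of $\ker T$ with $E\cap K=k$. In particular, all $\theta_{ij}$ lie in $k$, and $\cA_{31}=\cA_{23}=\emptyset$.
\item[(b)] Suppose $x$ is exceptional. Then $a\le2m$, the operator $A_1$ has depth $a$, and
$$p(u)<\varrho=p(\theta_{31}),\qquad\mu_{20}-\varrho<a,\qquad\nu_{03}-\varrho<\nu_2,\qquad p(B_2f'_{i3})<\varrho\quad(0\le i\le3).$$
\end{itemize}
\end{lemma}

When $b=3m$, we always make the choices in (a).

\begin{proof}
In both cases $m=M$: in (a) by Remark \ref{rem:breaks}, and in (b) because $h>0$. So $h\le2m$, $p(u)=4m$, $p(v)=4m-h$ and $d=b+6m$. By (\ref{eq:leibniz}), $B$ has depth $2m+h$ on $F$. For $f\in L$ we have
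$$(Af)^2=B(f^2)=B(f\cdot zf)+B\bigl(f\cdot(1+z)f\bigr).$$
Since $f\cdot zf\in F$ and $b+m\ge2m+h$, the operator $A$ has depth $a$. So does $A_1$, because $vB_3$ has depth $b-2m+h$.

Let $y$ be as in the previous proof. By (\ref{eq:Q8}), there are $c_0,c_1,c_2\in K$ with
$$By=c_0+c_1v,\qquad Ay=c_2+(1+c_1)u .$$
In particular, $p(1+c_1)\le b-a-4m$.

(a) Here $c_1$ is a unit, so $p(v)\le p(By)\le2m$. Thus $h=a=2m$. The element $v_1=By/c_1$ has pole order $2m$ and satisfies $Av_1=1$ and $Bv_1=0$. So $H$ translates it by the elements of $\mathbb{F}_4$. This gives
$$Av_1^2=0,\qquad Bv_1^2=1,\qquad Av_1^3=v_1^2,\qquad Bv_1^3=v_1.$$
Write $Ay=c_3+(1+c_1)v_1^2$. Then $p(c_3)\le m$. The element $y_1=y+c_3v_1+(1+c_1)v_1^3$ satisfies $p(y_1)=3m$, $Ay_1=0$ and $By_1=v_1$.

Take $f_0=v_1^3y_1$, so that $v=v_1$ and $u=v_1^2$. Let $E$ be the $k$-span of
$$1,\ v_1,\ y_1,\ v_1^2,\ v_1y_1,\ v_1^3,\ v_1^2y_1.$$
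It is stable under $G_x$. The pole orders $0,2m,3m,\dots,7m$ are distinct modulo $8$ and less than $d$, so $K\otimes_kE=\ker T$. By (\ref{eq:untwist}), $E$ is stable under $A_1$ and $B_1$. Each $L_{ij}$ therefore has a basis in $E$ with pole orders distinct modulo $8$, and the minima in Definition \ref{def:invariants} are attained in $E$. Hence $\theta_{ij}\in k$, and $\cA_{ij}=\cB_{ij}$ for $i,j\ge1$. For $(i,j)=(2,3)$ and $(3,1)$ these two intervals are disjoint, so they are empty.

(b) Since $A$ and $J^2$ have depth greater than $m$, the operator $B$ lowers odd pole orders by exactly $m$. So does $B_1$, because $uA_3$ has depth $b-2m>m$. Lemma \ref{lem:squarezero} gives $\nu_{31}\le m$. In particular, $\cB_{31}\neq\emptyset$ and $\varrho=p(\theta_{31})$.

We claim that $\nu_{21}<2m+a$. If $h<2m$, this follows from $\nu_{21}\le\nu_{11}=2m+h$. Let $h=2m$. Then $p(c_1)\le\max\{0,b-6m\}$, so $p(c_0)=p(By)=b-m$. The element $f=y+c_1uv$ has $p(f)\le\max\{b,6m\}$ and $Bf\in c_0+kc_1$. Dividing $f$ by $Bf$ gives $\nu_{21}\le\max\{m,7m-b\}<4m$, as claimed.

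Lemma \ref{lem:estimates}(c) now yields
\begin{equation}\label{eq:rho}
\varrho>b+3m-a>4m=p(u).
\end{equation}
The element $B(yf'_{11})+A(f'_{11})u$ is killed by $B$ and sent to $1$ by $A_2$. Hence $\mu_{20}\le b+m+h$, and $\mu_{20}-\varrho<a$.

Next, $\nu_{03}\le p(Af_0)\le d-a$. Since $B_1$ has depth $m$, we have $\nu_2\ge\mu_{10}+m\ge3m>\nu_{03}-\varrho$.

For $i\ge2$ we have $\nu_{i3}\le p(yu)=b+4m$, and $B_2$ has depth $m+a$. For $i\le1$ we have $B_2f'_{i3}=(1+z)f'_{i3}$, which has pole order at most $d-a-b$. In both cases $p(B_2f'_{i3})\le b+3m-a<\varrho$.
\end{proof}

\section{Holomorphic differentials for groups of tame representation type}\label{s:main}

We keep Notation \ref{not:local} and add the data coming from $\cL$.

\begin{nota}\label{not:sinks}
Let $\omega\neq0$ be a homogeneous $H$-invariant element of $L\otimes\widehat{\cL}_x$; it exists by Hilbert's Theorem 90. Let $\kappa$ be its order. For $o\equiv\kappa\pmod e$, let $\psi(o)$ be the weight of $t^{(o-\kappa)/e}\omega$. The integers $o\equiv\kappa\pmod e$ in $[0,d)$ are called \emph{sinks}.

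For $\cL=\Omega_X(\cS)$ and $x\in\cS$, we take $\omega=dt/t$, so that $\kappa=d$. For $\cL=\Omega_X^{\otimes r}$, we take $\omega=(dt/t)^r$, so that $\kappa=r(d-1)$.
\end{nota}

\begin{definition}\label{def:diagram}
Suppose $H$ is not cyclic. The \emph{diagram} of $\cL$ at $x$ is the following quiver, with arrows labelled $A$ or $B$. Start with the sinks.
\begin{itemize}
\item[(a)] To each sink in $\cA_{ij}$ attach a directed path that ends there and spells $A_i$, so that its first arrow is $A$. To each sink in $\cB_{ij}$ attach one that spells $B_j$. The initial vertices are the \emph{sources of type $(i,j)$}.
\item[(b)] For $i,j\ge1$, identify the source attached to $o\in\cA_{ij}$ with the one attached to $o+\nu_{ij}-\mu_{ij}\in\cB_{ij}$. The two paths form an \emph{$(i,j)$-bridge}, with \emph{factor} $\theta_{ij}$. The other paths are \emph{tails}.
\item[(c)] Suppose $x$ is exceptional, and take $f'_{01}=u$. A sink $o\ge\mu_{31}$ lies in one interval $I$ of the form $\cB_{01}$, $\cA_{2j}$ or $\cB_{i3}$. Put $u_I=u$, $A_1f_{2j}$ or $B_2f'_{i3}$, respectively. If $o\in\cA_{31}$, replace the factor of its $(3,1)$-bridge by
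$$\theta_I=\theta_{31}+u+u_I .$$
Delete the arrow of this bridge that ends at $o-\varrho$ in the following three cases:
$$I=\cB_{01};\qquad I=\cA_{20}\text{ and }o-\varrho\ge\mu_{10};\qquad I=\cB_{03}\text{ and }o-\varrho\ge\nu_{02}.$$
\end{itemize}
\end{definition}

In (c) we have $u+u_I\in K$, and Lemma \ref{lem:Q8}(b) gives
\begin{equation}\label{eq:dominant}
p(u+u_I)<\varrho=p(\theta_I).
\end{equation}
Every vertex meets at most one arrow with each label. So each component $\fc$ of the diagram is a line or a cycle.

\begin{definition}\label{def:modules}
If $\fc$ is a line, put $k$ at each vertex and the identity on each arrow, and call the result $N(\fc)$. If $\fc$ is an oriented cycle, put $k^l$ at each vertex and isomorphisms on the arrows, such that going once around gives a Jordan block with eigenvalue $\lambda\in k^\times$. Call the result $N(\fc,l,\lambda)$.

The arrows define operators $A_1,B_1$, with alternating products $A_i,B_i$. On the space at a sink, let $A^-$ and $B^-$ be the inverses of the arrows $A$ and $B$ that end there. We let $kH$ act by
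\begin{equation}\label{eq:twist}
A=A_1+\varepsilon_AA^-B_{n-1},\qquad B=B_1+\varepsilon_BB^-A_{n-1}.
\end{equation}
We let $C$ act by $\psi(o)$ at the sink $o$, and at the other vertices in such a way that $A_1,B_1$ have the weights of $A,B$.
\end{definition}

These are $kG_x$-modules. Indeed, if $\varepsilon_B=1$ then $\mu_{n-1}\ge\nu_{01}$ by Lemma \ref{lem:uv}. So $B^-$ is defined on the image of $A_{n-1}$, and $A_1B^-=0$ there. The symmetric statement holds if $\varepsilon_A=1$. It follows that the alternating products of $i\ge2$ factors $A,B$ are $A_i$ and $B_i$, that $A^2=\varepsilon_AB_{n-1}$ and $B^2=\varepsilon_BA_{n-1}$, and that all monomials of length $n$ vanish. These are defining relations for $kH/kT$. The weights are consistent because the $f_{ij}$ are homogeneous.

The socle of each module is the sum of the spaces at its sinks. For dihedral $H$, these are the string and band modules of \cite{Ringel}.

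Given a cycle $\fc$, add a multiple $re$ of $e$ to all its sinks. If the ends of each bridge stay in their intervals, we obtain a cycle $\fc+re$ of the diagram. The integers $r$ with this property form an interval. So the cycles fall into maximal \emph{families} $\fc,\fc+e,\dots,\fc+(l-1)e$ of distinct cycles.

\begin{definition}\label{def:W}
For each family, orient $\fc$. Let $\theta_\fc$ be the product of the factors of its bridges, with exponent $1$ when a bridge is crossed from $\cA_{ij}$ to $\cB_{ij}$ and exponent $-1$ otherwise. This is a homogeneous unit of $R$, so it is $C$-invariant. Put $\lambda=\theta_\fc(0)$ and $\delta=\min\{l,\ord_t(\theta_\fc-\lambda)\}$. Define
$$W_x(\cL)=\bigoplus_{\text{lines }\fc}N(\fc)\ \oplus\bigoplus_{\text{families}}\ \bigoplus_{r=0}^{\delta-1}N\Bigl(\fc+re,\Bigl\lceil\frac{l-r}{\delta}\Bigr\rceil,\lambda\Bigr).$$
Reversing an orientation inverts $\theta_\fc$ and does not change this module.

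If $H=\langle g\rangle$ is cyclic, let $\mu_i=\min\{p(f):(g+1)^if=1\}$ for $0\le i<e$. Define $W_x(\cL)$ to be the direct sum, over the sinks $o$, of the uniserial modules of weight $\psi(o)$ and length $\#\{i:\mu_i\le o\}$. This case is covered by \cite{BCK,BW} and is included for completeness.
\end{definition}

\begin{theorem}\label{thm:local}
The $kG_x$-module $\widehat{\cL}_x$ is the direct sum of $W_x(\cL)$ and a projective module. The summands of $W_x(\cL)$ in Definition $\ref{def:W}$ are non-projective, and they are indecomposable already over $kH$.
\end{theorem}

\begin{proof}
The summands are killed by $T$, and their indecomposability is Proposition \ref{prop:indec}. Put $\cM=\widehat{\cL}_x$. For $f\in L$ and $s\in K\omega$, we have $fs\in\cM$ if and only if $p(f)\le\ord s$. All elements chosen below are homogeneous, so all maps commute with $C$.

\emph{Step 1: Dimensions.} Let $s_0\in K\omega$ have the least order that is at least $d$, and put $\mathcal{F}=RH\cdot f_0s_0\subset\cM$. For cyclic $H$, take for $f_0$ any $C$-invariant element of trace one and pole order $d$. The module $\mathcal{F}$ is free over $kH$, so it is projective and injective over $kG_x$. Hence $\cM\cong\mathcal{F}\oplus\overline{\cM}$, where $\overline{\cM}=\cM/\mathcal{F}$ has socle $\cM^H/Rs_0$. Any set of elements of $K\omega$ whose orders are the sinks gives a basis of this socle.

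If $H=\langle g\rangle$, then $\overline{\cM}$ is a sum of uniserial modules, each with a single weight. Since $(g+1)^i\cM\cap K\omega$ consists of the elements of order at least $\mu_i$, the theorem follows in this case.

Let $H$ be non-cyclic, and write $|c|$ for the number of sinks $o\ge c$. Consider the flag
$$L_{00}\subset L_{10}\subset\dots\subset L_{n-1,0}\subset L_{n-1,1}\subset\dots\subset L_{n-1,n-1}\subset L.$$
Its graded pieces are identified with $K$ by $1,A_1,\dots,A_{n-1},B_1,\dots,B_{n-1},T$. The corresponding graded pieces of $\mathcal{F}$ all equal $Rs_0$. Hence
$$\dim_k\overline{\cM}=|0|+\sum_{i=1}^{n-1}\bigl(|\mu_{i0}|+|\nu_i|\bigr).$$
In Definition \ref{def:diagram}(a) there are $|\mu_i|+|\nu_i|$ paths of length at least $i$. Part (b) makes $\sum_i(|\mu_i|-|\mu_{i0}|)$ identifications. So $W=W_x(\cL)$ has the same dimension as $\overline{\cM}$.

It now suffices to find a $kG_x$-linear map $\gamma:W\to\cM$ that sends a basis of the socle to elements whose orders are the sinks. Indeed, $W\to\overline{\cM}$ is then injective on the socle, hence bijective.

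\emph{Step 2: A map commuting with $A_1$ and $B_1$.} Suppose $x$ is not exceptional. If a sink $o\in\cA_{ij}$ is sent to $s\in K\omega$ with $\ord s\ge o$, we send its source to $f_{ij}s\in\cM$. The images along the paths are then obtained by applying $A_1$ and $B_1$. For a bridge, the other end is sent to $\theta_{ij}s$. For a tail at $o\in\cB_{0j}$ we use $f'_{0j}s$.

On a line, choose an element of order $o$ at one sink $o$ and carry it along the bridges. By Lemma \ref{lem:intervals}, every sink receives an element of the right order.

Now consider a family $\fc,\dots,\fc+(l-1)e$. By maximality, $\fc$ contains an $(i,j)$-bridge $\mathfrak{b}$ with an end $o\in\cA_{ij}$ such that $o+le\ge\mu_{i,j-1}$. Let $s_1$ have order $o$, and let $\Lambda$ be the $k$-span of $s_1,ts_1,\dots,t^{l-1}s_1$. Let $\overline{\theta}$ be the automorphism of $\Lambda\cong Rs_1/Rt^ls_1$ induced by $\theta_\fc$.

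Carry $s\in\Lambda$ from $o$ around the cycle, crossing $\mathfrak{b}$ last. We return with $\theta_\fc s$. The difference $s'=\overline{\theta}s+\theta_\fc s$ has order at least $o+le$, so $f_{i,j-1}s'\in\cM$. Add this element to the image of the source of $\mathfrak{b}$. The value with which we return becomes $\overline{\theta}s$, and the other end of $\mathfrak{b}$ is unchanged.

We have defined $\gamma$ on the representation of $\fc$ that has $\Lambda$ at each vertex and in which going once around gives $\overline{\theta}$. The vectors $(\theta_\fc-\lambda)^{r'}t^rs_1$, with $0\le r<\delta$ and $r+r'\delta<l$, form Jordan chains for $\overline{\theta}$ of weights $\psi(o+re)$. So this representation is the summand of $W$ belonging to the family. The orders at its sinks are the right ones.

This proves the theorem for dihedral $H$.

\emph{Step 3: The exceptional case.} If $x$ is exceptional, we run Step 2 with the factors $\theta_I$. Let $\xi$ lie at the source of a $(3,1)$-bridge, with $\gamma(A_3\xi)=s$. Then
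$$\gamma(B\xi)=\theta_Is+u_Is=B(f_{31}s)=B\gamma(\xi).$$
So at these sources $\gamma$ commutes with $B$ in place of $B_1$. Two points need attention in order to keep this property.

First, suppose the arrow to $o-\varrho$ was deleted. Then $o$ is the only sink of its component. We keep $\gamma(\xi)=f_{31}s$. In the three cases of Definition \ref{def:diagram}(c), we add $\theta_Is$, $f_{10}\theta_Is$ or $f'_{02}\theta_Is$ to the image of the other source. These elements lie in $\cM$ by the deletion rule. The image of $o$ is unchanged, and again $\gamma(B\xi)=B\gamma(\xi)$.

Second, we must close the cycles. If a sink $o\ge\mu_{31}$ lies in $\cA_{2j}$ with $j\ge1$, then Lemma \ref{lem:Q8}(b) gives
\begin{equation}\label{eq:end}
o-\varrho<a\le\mu_1.
\end{equation}
So $o\in\cA_{31}$, and $o-\varrho$ is the end of a line. On a cycle, each $(3,1)$-bridge is therefore followed at its upper end by an $(i,3)$-bridge, entered at $\cB_{i3}$. If $\mathfrak{b}$ is not a member of such a pair, Step 2 applies as it stands.

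Otherwise start at the lower end $o$ of the $(3,1)$-bridge of the pair, and cross the pair last. Define $s'$ as before. If $\mathfrak{b}$ is the $(3,1)$-bridge, then $\ord s'\ge\nu_{21}$, and we add $f'_{21}s'$ at its source. If $\mathfrak{b}$ is the $(i,3)$-bridge, put $I=\cB_{i-1,3}$ and $s''=s'/\theta_I$. Then $\ord s''\ge\nu_{i-1,3}$, and we add $f_{31}s''$ and $f'_{i-1,3}s''$ at the two sources. In both cases the value with which we return changes by $s'$, and the far end of the pair is unchanged. The middle sink changes only by an element of order at least $o+\varrho+le$.

\emph{Step 4: Correction to a $kH$-linear map.} Put $\partial_A=A\gamma+\gamma A$ and $\partial_B=B\gamma+\gamma B$. By (\ref{eq:untwist}) and (\ref{eq:twist}),
$$\partial_A=\varepsilon_A(v\gamma+\gamma A^-)B_{n-1},\qquad\partial_B=(u\gamma+\gamma B^-)A_{n-1},$$
except that $\partial_B$ vanishes at the sources of type $(3,1)$ in the exceptional case. These maps are supported at sources and take values in $K\omega$. By Lemma \ref{lem:uv}(a), the order of $\partial_B\xi$ is at least that of $\gamma(B^-A_{n-1}\xi)$, and similarly for $\partial_A$. We remove the defects in the following order.

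(i) Let $\xi$ lie at a source of type $(n-1,j)$ with $j\le1$. We claim that $\ord\partial_B\xi\ge\nu_{n-2,1}$. Under the hypotheses of Lemma \ref{lem:estimates}(b), this holds because $\gamma(B^-A_{n-1}\xi)\in J^{\ell-1}\cM$. If $H=Q_8$ and $b=3m$, then $\partial_B\xi\in k\cdot\gamma(A_3\xi)$, whose order is at least $\mu_3\ge\nu_{01}$. If $x$ is exceptional, only tails at sinks $o\ge\mu_{30}$ are concerned, and (\ref{eq:dominant}) gives $\ord\partial_B\xi>o-\varrho\ge\nu_{21}$.

Add $f'_{n-2,1}\partial_B\xi$ to $\gamma(\xi)$, and change $\gamma$ accordingly along the path $A_{n-1}$. This removes $\partial_B\xi$ and changes no sink. The formula for $\partial_A$ remains valid.

(ii) Let $\xi$ lie at a source of type $(i,n-1)$, and suppose $\varepsilon_A=1$. By Lemma \ref{lem:estimates}(a), $\gamma(A^-B_{n-1}\xi)\in J^{\ell-1}\cM$, so $\ord\partial_A\xi\ge\mu_{1,n-3}$. If $i\le1$, add $f_{1,n-3}\partial_A\xi$ to $\gamma(\xi)$ and change $\gamma$ accordingly along the path $B_{n-1}$. The last two vertices of this path are unchanged, so no other defect changes.

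If $i\ge2$, add the invariant element $\partial_A\xi$ to $\gamma(A_1\xi)$. This affects another defect only if $i=2$ and a path $A_{n-1}$ ends at the sink $o$ containing $A_2\xi$. In that case $\partial_B$ changes at the source of this path by $\partial_A\xi$. That source was treated in (i) only if $o\ge\mu_{n-1,1}$. By Lemmas \ref{lem:estimates}(b) and \ref{lem:Q8}(a), $x$ is then exceptional, and we add the new defect to the image of the sink $o-\varrho$. By (\ref{eq:end}), no other arrow meets this sink. The order of its image is unchanged, because $\ord\partial_A\xi\ge2m\ge a$.

(iii) Let $\xi$ lie at a source of type $(n-1,j)$ with $j\ge2$. Add the invariant element $\partial_B\xi$ to $\gamma(B_1\xi)$. This does not affect $\partial_A$, because by Lemma \ref{lem:estimates}(a) the map $A^-$ in (\ref{eq:twist}) is used only on paths of length at least three.

Now $\gamma$ is $kG_x$-linear, and it has the property required in Step 1.
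\end{proof}

\begin{theorem}\label{thm:main}
Suppose Assumption $\ref{ass:general}$ holds.
\begin{itemize}
\item[(a)] If $\HH^1(X,\cL)=0$, then $\displaystyle\HH^0(X,\cL)\sim\bigoplus_{x\in\cS_0}\Ind_{G_x}^GW_x(\cL)$.
\item[(b)] We have $\displaystyle\HH^0(X,\Omega_X)\sim\Syz\Delta\oplus\bigoplus_{x\in\cS_0}\Ind_{G_x}^GW_x(\Omega_X(\cS))$.
\end{itemize}
In both cases, the right side and the Brauer character determine the left side up to isomorphism.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:reduce} and Theorem \ref{thm:local}. The last claim holds because a projective module is determined by its Brauer character.
\end{proof}

\begin{remark}
The Brauer character involves only cyclic subgroups of odd order, so it is given by the formulas for tamely ramified covers \cite{CW,Nakajima}. Part (a) applies to $\Omega_X^{\otimes r}$ when $r\ge2$ and $g(X)\ge2$. If $G$ is a $2$-group, the summands of $W_x(\cL)$ remain indecomposable after induction, by Green's indecomposability theorem.
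\end{remark}

\section{Holomorphic differentials of arbitrary alternating four covers}\label{s:A4}

In this section $G$ is the alternating group on four letters. Write $G=V\rtimes\langle\rho\rangle$, where $V=\langle\sigma,\tau\rangle$ and $\tau=\rho\sigma\rho^{-1}$, and put $Y=X/V$. With $A,B$ as in (\ref{eq:AB}), we have $\rho A\rho^{-1}=\zeta A$ and $\rho B\rho^{-1}=\zeta^2B$.

We use the following indecomposable $kG$-modules, for $i\in\mathbb{Z}/3$; see \cite[\S5]{BBG}.
\begin{itemize}
\item $\mathsf{S}_i$ is the simple module on which $\rho$ acts by $\zeta^i$. Its projective cover is $\mathsf{P}_i$, and $\mathsf{M}_{3,1,i}=\Syz\mathsf{S}_i$.
\item $\mathsf{N}_{2l,0,i}$ has a basis $\xi_1,\dots,\xi_l,\eta_1,\dots,\eta_l$ of eigenvectors of $\rho$, with $A\xi_r=\eta_r$, $B\xi_r=\eta_{r-1}$, $A\eta_r=B\eta_r=0$, $\eta_0=0$ and $\rho\eta_1=\zeta^i\eta_1$. Interchanging $A$ and $B$ gives $\mathsf{N}_{2l,\infty,i}$.
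\item For $\phi\in k^\times$, the module $\mathsf{B}_{6l,\phi^3}$ is induced from the $kV$-module $k^l\oplus k^l$, where $A$ and $B$ map the first summand to the second by the identity and by a Jordan block with eigenvalue $\phi$.
\end{itemize}

\begin{nota}\label{not:A4}
Let $x\in\cS_0$, with $e,d,\kappa,\psi$ as in Notations \ref{not:local} and \ref{not:sinks}. Let $O(c,c')$ be the set of sinks in $[c,c')$. Let $i(o)$ be the set of $i\in\mathbb{Z}/3$ such that $C$ acts on $\mathsf{S}_i$ by $\psi(o)$. It has one element if $C\ne1$, and three otherwise.

If $e=1$, put $U_x=0$. If $e=2$, put $U_x=\mathsf{B}_{6,1}^{\oplus\#O(0,d)}$. If $e=4$, put
$$U_x=\bigoplus_{o\in O(0,m)}\ \bigoplus_{i\in i(o)}\mathsf{S}_i\ \oplus\bigoplus_{o\in O(2M,2M+m)}\ \bigoplus_{i\in i(o)}\mathsf{M}_{3,1,i}\ \oplus\ U_x',$$
where $U'_x$ is defined as follows. Let $l=\#O(m,2M)$. If $l=0$, then $U_x'=0$. Otherwise let $o^*$ be the largest element of $O(m,2M)$, let $\Theta$ be as in (\ref{eq:Theta}), and put
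$$\phi=\Theta(0)\in k\cup\{\infty\},\qquad\delta=\min\{l,\ord_t(\Theta-\phi)\},\qquad l_r=\lceil(l-r)/\delta\rceil .$$
Here $\Theta-\infty$ means $1/\Theta$. Then
$$U_x'=\bigoplus_{r=0}^{\delta-1}\mathsf{B}_{6l_r,\phi^3}\quad\text{if }\phi\in k^\times,\qquad
U_x'=\bigoplus_{r=0}^{\delta-1}\ \bigoplus_{i\in i(o^*-4r)}\mathsf{N}_{2l_r,\phi,i}\quad\text{if }\phi\in\{0,\infty\}.$$

Let $n_2,n_4,n_{12}$ be the numbers of points of $\cS_0$ whose stabilizers have order $2,4,12$. Put
$$\Xi=\begin{cases}
\mathsf{B}_{6,1}^{\oplus n_2}\oplus\mathsf{M}_{3,1,0}^{\oplus(n_4+n_{12}-1)}\oplus(\mathsf{M}_{3,1,1}\oplus\mathsf{M}_{3,1,2})^{\oplus n_4}&\text{if }n_4+n_{12}>0,\\
\mathsf{B}_{6,1}^{\oplus(n_2-1)}\oplus\mathsf{P}_0/\mathrm{soc}\,\mathsf{P}_0&\text{if }n_4+n_{12}=0<n_2,\\
\Syz^2\mathsf{S}_0&\text{if $X\to Y$ is \'etale}.
\end{cases}$$
\end{nota}

\begin{theorem}\label{thm:A4}
Let the alternating group $G$ act faithfully on $X$, and use Notation $\ref{not:A4}$.
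\begin{itemize}
\item[(a)] If $\HH^1(X,\cL)=0$, then
$$\HH^0(X,\cL)\cong\bigoplus_{x\in\cS_0}U_x\oplus\bigoplus_i\mathsf{P}_i^{\oplus r_i},\qquad
r_i=1-g(Z)+\frac{\deg\cL}{12}-\sum_{x\in\cS_0}\frac{o_{x,i}}{\#G_x},$$
where $o_{x,i}$ is the least $o\ge d$ with $o\equiv\kappa\pmod e$ and $i\in i(o)$.
\item[(b)] Form the $U_x$ with $\omega=dt/t$ and $\kappa=d$. Then
$$\HH^0(X,\Omega_X)\cong\bigoplus_{x\in\cS_0}U_x\oplus\Xi\oplus\mathsf{P}_0^{\oplus g(Z)}\oplus\mathsf{P}_1^{\oplus r_1'}\oplus\mathsf{P}_2^{\oplus r_2'},\qquad
r_i'=g(Z)-1+\frac{2c_i+c_{3-i}}3-\epsilon .$$
Here $c_i$ is the number of fixed points of $\rho$ on $Y$ at which $\rho$ acts on the cotangent space by $\zeta^i$. The number $\epsilon$ is $1$ if $X\to Y$ is \'etale, and $0$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that $\Ind_{G_x}^GW_x(\cL)\cong U_x$. If $e=2$, then $\#G_x=2$, each sink gives a trivial module, and $k[G/G_x]\cong\mathsf{B}_{6,1}$.

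Let $e=4$. By symmetry we may assume $\Theta\in R$, and we use (\ref{eq:klein}) with $q=1$. The sinks below $m$ are isolated. Those in $[2M,d)$ carry two tails. Moreover, $\theta_{11}\equiv\Theta\pmod{t^l}$. If $\phi\ne0$, each sink in $[m,2M)$ carries a cycle consisting of one bridge, and these cycles form one family. In this case $\theta_{11}$ is a homogeneous unit, so $A$ and $B$ have the same weight and $G_x=V$. If $\phi=0$, the bridges join the sinks in $[m,2M)$ in steps of $4\ord_t\Theta$, and the largest sink of each line carries a tail $A$. In both cases induction gives $U_x$.

Next we show that $\Syz\Delta\cong\Xi$. The module $k[G/G_x]$ is projective if $e=1$. It is $\mathsf{B}_{6,1}$, $\mathsf{S}_0\oplus\mathsf{S}_1\oplus\mathsf{S}_2$ or $\mathsf{S}_0$ if $\#G_x=2$, $4$ or $12$. In the three cases defining $\Xi$, the module $k[\cS]$ therefore retracts, compatibly with the augmentation, onto a summand $\Pi=\mathsf{S}_0$, $\mathsf{B}_{6,1}$ or $\mathsf{P}_0$. Hence
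$$\Delta\cong k[\cS]/\Pi\oplus\ker(\Pi\to k).$$
We have $\Syz\mathsf{B}_{6,1}\cong\mathsf{B}_{6,1}$. The kernel of $\mathsf{B}_{6,1}\to k$ has generators $\xi_1,\xi_2$, on which $\rho$ acts by $\zeta,\zeta^2$, and the single relation $B\xi_1=A\xi_2$. So its syzygy is $\mathsf{P}_0/\mathrm{soc}\,\mathsf{P}_0$. This gives $\Syz\Delta\cong\Xi$, and Theorem \ref{thm:main} gives the non-projective parts in (a) and (b).

The multiplicity of $\mathsf{P}_i$ in a module $N$ is that of $\mathsf{S}_i$ in $T_VN$. Let $\mathcal{T}$ be the line bundle on $Y$ obtained by applying $T_V$ to the direct image of $\cL$. Take $V$-coinvariants in (\ref{eq:cech}), and recall that $T_V$ identifies the coinvariants of a projective module with its invariants.

In case (a) we obtain $T_V\HH^0(X,\cL)=\HH^0(Y,\mathcal{T})$. The $\zeta^i$-eigensheaf of the direct image of $\mathcal{T}$ on $Z$ is a line bundle. Its $\HH^1$ vanishes, since it is a quotient of the direct image of $\cL$. Its pullback to $X$ embeds in $\cL$, with a zero of order $o_{x,i}$ along the orbit of $x$. The Riemann--Roch theorem gives $r_i$.

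In case (b) we find that $T_V\HH^0(X,\Omega_X)$ is a submodule of $\HH^0(Y,\Omega_Y)$ with quotient
$$\ker(\Delta_V\to k[\cS]_V)=\mathrm{coker}\bigl(\HH_1(V,k[\cS])\to\HH_1(V,k)\bigr).$$
This is $\mathsf{S}_1\oplus\mathsf{S}_2$ if $X\to Y$ is \'etale. Otherwise the inertia groups of $X\to Y$ generate $V$, and it is zero. The Chevalley--Weil formula for $Y\to Z$ completes the proof.
\end{proof}

\section{Examples}\label{s:examples}

\begin{proposition}\label{prop:list}
Let $X$ range over all curves with a faithful action of the alternating group on four letters. The indecomposable summands of the modules $\HH^0(X,\Omega_X)$ are precisely
$$\mathsf{N}_{2l,0,i},\quad\mathsf{N}_{2l,\infty,i},\quad\mathsf{B}_{6l,\mu},\quad\mathsf{M}_{3,1,i},\quad\mathsf{S}_i\qquad(l\ge1,\ \mu\in k^\times,\ i\in\mathbb{Z}/3),$$
together with $\mathsf{P}_0$, $\mathsf{P}_1$, $\mathsf{P}_2$, $\mathsf{P}_0/\mathrm{soc}\,\mathsf{P}_0$ and $\Syz^2\mathsf{S}_0$.
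\end{proposition}

No other module occurs, by Theorem \ref{thm:A4}. The displayed modules occur by \cite[Proposition 4.1]{BBG}. Example 1 realizes the last five.

We use \cite[Theorem 2.12]{BBG} in the following form. Let $\rho$ be an automorphism of order three of a curve $Y$. Suppose $\alpha\in k(Y)$ satisfies $\alpha+\rho\alpha+\rho^2\alpha=0$ and is not of the form $f^2+f$. Then the Artin--Schreier equations for $\alpha$ and $\beta=\rho\alpha$ define an alternating four cover of $Y/\langle\rho\rangle$.

\subsection{Example 1}
Let $Y\to Z$ be cyclic of degree three, with $g(Z)\ge2$. Let $f\in k(Y)$ have a single pole, of odd order, at a point not fixed by $\rho$. Take $\alpha=f+\rho f$. At each branch point of $X\to Y$, one of $\alpha,\beta,\alpha+\beta$ is regular. So $n_2=1$ and $n_4=n_{12}=0$. Hence $\mathsf{P}_0/\mathrm{soc}\,\mathsf{P}_0$ and all $\mathsf{P}_i$ occur.

Next consider the curve given by $y_i^2+y_i=1/(\zeta^is+1)$ for $i\in\mathbb{Z}/3$. It has an action of $(\mathbb{Z}/2)^3\rtimes\mathbb{Z}/3$. The vectors of even weight form a Klein four group $V$ that acts freely. For $G=V\rtimes\mathbb{Z}/3$, the module $\Syz^2\mathsf{S}_0$ occurs. This completes the proof of Proposition \ref{prop:list}.

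\subsection{Example 2}\label{ss:ex2}
Let $k(Y)=k(s)$ with $\rho s=\zeta s$, and take $\alpha=s^7$ or $\alpha=s^7+s^5$. These two Harbater--Katz--Gabber covers have the same ramification groups, with $m=M=7$, and the same action of $\rho$ on $Y$. By (\ref{eq:Theta}), $\Theta=\infty$ in the first case and $\Theta=s$ in the second. Thus $\HH^0(X,\Omega_X)$ is the direct sum of $\mathsf{S}_1\oplus\mathsf{S}_2\oplus\mathsf{M}_{3,1,1}$ and
$$\mathsf{N}_{2,\infty,0}\oplus\mathsf{N}_{2,\infty,2}\quad\text{in the first case},\qquad\mathsf{N}_{4,\infty,2}\quad\text{in the second}.$$

\subsection{Example 3}
The curve $v^4+v=s^3$, $y^2+y=v^3+sv^2+s^2v$ has genus $11$. It is a $Q_8$-cover of the $s$-line, branched only at infinity, with $Av=1$, $Bv=Ay=0$ and $By=v+s$. Here $m=M=3$, $b=11$ and $d=29$.

With $f_0=v^3y$, one finds $f_{21}=y+v^3$, $f_{32}=vy$ and $f_{31}=(v+s)y$, with $\theta_{21}=\theta_{32}=s$ and $\theta_{31}=s^2$. So $\nu_{21}=10$, and the point at infinity is exceptional. For $\kappa=d$, the sinks are $5,13,21$. A $(3,1)$-bridge joins $21\in\cA_{20}$ to $5$, and it is kept because $5<\mu_{10}=6$. The sink $13$ lies in $\cB_{01}\cap\cB_{02}$. Hence $\HH^0(X,\Omega_X)$ is the direct sum of two indecomposable modules, of dimensions $7$ and $4$.

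\section{Appendix: Indecomposable modules in characteristic two}\label{s:appendix}

\begin{proposition}\label{prop:indec}
The modules of Definition $\ref{def:modules}$ are indecomposable over $kH$.
\end{proposition}

\begin{proof}
Let $N$ be such a module, with component $\fc$, and let $\varphi$ range over $\mathrm{End}_{kH}(N)$. Let $\Sigma_c$ be the sum of the spaces at the sinks $o\ge c$ of $\fc$. Call $c$ \emph{stable} if every $\varphi$ preserves $\Sigma_c$. By a \emph{transport} we mean an isomorphism
$$\Sigma_c/\Sigma_{c'}\to\Sigma_{c+r}/\Sigma_{c'+r}$$
that is given by crossing bridges, has four stable indices, and commutes with every $\varphi$. We show that every bridge is part of a transport.

Put $N_{ij}=\ker A_{i+1}\cap\ker B_{j+1}\subset N$. Let $i,j\ge1$, and exclude $(i,j)=(n-1,1)$ if $\varepsilon_B=1$. Consider the relation
$$\mathcal{R}_{ij}=\{(A_i\xi,B_j\xi):\xi\in N_{ij}\}.$$
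By the construction of the diagram, its projections are $\Sigma_{\mu_{ij}}$ and $\Sigma_{\nu_{ij}}$. It meets the two axes in $\Sigma_{\mu_{i,j-1}}$ and $\Sigma_{\nu_{i-1,j}}$, and on the quotients it is the crossing of the $(i,j)$-bridges. So it gives a transport if every $\varphi$ preserves it.

This is clear when $A_i$ and $B_j$ act on $N_{ij}$ as elements of $kH$. The only other case is $(i,j)=(1,n-1)$ with $\varepsilon_A=1$. Then
$$\varphi A_1+A_1\varphi=(\varphi A^-+A^-\varphi)B_{n-1}.$$
The image of this map is killed by $A$ and $B$, and it lies in $A_{\ell-1}N$ by Lemma \ref{lem:estimates}(a). The same lemma gives
\begin{equation}\label{eq:commutator}
(\varphi A_1+A_1\varphi)N\subset\Sigma_{\mu_{\ell-1}}\subset\Sigma_{\mu_{1,n-3}}.
\end{equation}
So $\mathcal{R}_{1,n-1}$ is preserved as well.

It remains to treat the $(n-1,1)$-bridges when $\varepsilon_B=1$. Consider one with upper end $o$. The arrow $B$ ending at $o$ comes from an interval $I$ of the form $\cA_{ij}$ with $i$ even, $\cB_{ij}$ with $j\ge3$ odd, or $\cB_{01}$. Put $I^-=\mu_{i-1,j}$, $\nu_{i,j-1}$ or $0$, respectively. This number does not decrease as $I$ moves to the right. Let $c$ be the least element of $I\cap[\mu_{n-1,1},d)$, and put $c'=\min\{\nu_{n-2,1},I^-\}$. Both are stable by the above.

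We have $o-\varrho<c'$. If $x$ is not exceptional, this follows from Lemmas \ref{lem:estimates}(b) and \ref{lem:Q8}(a). If $x$ is exceptional, it follows from Lemma \ref{lem:Q8}(b) when $I$ gives a bridge, and from the deletion rule when $I$ gives a tail.

We claim that
\begin{equation}\label{eq:Bminus}
(\varphi B^-+B^-\varphi)\Sigma_c\subset\Sigma_{I^-}.
\end{equation}
The left side lies in the socle, which settles the case $I=\cB_{01}$. Otherwise put $D=A_{i-1}$ or $D=B_{j-1}$, according as $I=\cA_{ij}$ or $I=\cB_{ij}$. For $s\in\Sigma_c$, walking back along the paths gives $\xi(s)\in N_{ij}$ with $D\xi(s)=B^-s$. Put $\xi'=\varphi\xi(s)+\xi(\varphi s)$. Then
$$(\varphi B^-+B^-\varphi)s=D\xi'+(\varphi D+D\varphi)\xi(s).$$
The last term vanishes unless $I=\cA_{2,n-1}$, and then it lies in $\Sigma_{I^-}$ by (\ref{eq:commutator}). If $I\ne\cB_{0,n-1}$, then $\varphi$ preserves $N_{ij}$. So $\xi'$ lies in $N_{i-1,j}$ or $N_{i,j-1}$, respectively, and $D\xi'\in\Sigma_{I^-}$. If $I=\cB_{0,n-1}$, then $\xi'\in N_{1,n-2}$, and $A_1\xi'\in\Sigma_{\mu_{1,n-3}}$ by (\ref{eq:commutator}). The description of $\mathcal{R}_{1,n-2}$ then gives $D\xi'\in\Sigma_{\nu_{0,n-2}}$. This proves (\ref{eq:Bminus}).

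By (\ref{eq:twist}) and (\ref{eq:Bminus}), the rule $A_{n-1}\xi\mapsto B_1\xi$, for $\xi\in N_{n-1,1}$, defines a map $\Sigma_c\to\Sigma_0/\Sigma_{c'}$ that commutes with every $\varphi$. No bridge with upper end in $[c,c'+\varrho)$ has lost an arrow. So this map has kernel $\Sigma_{c'+\varrho}$ and image $\Sigma_{c-\varrho}/\Sigma_{c'}$. It gives the required transport.

The least sink of $\fc$ is stable. A transport and its inverse carry stable sinks to stable sinks. Since $\fc$ is connected, all its sinks are stable. Thus $\varphi$ induces an endomorphism of each space $\Sigma_o/\Sigma_{o+1}$, and these endomorphisms are compatible with all bridges. On a line they are all the same scalar. On a cycle they commute with the Jordan block. If $\varphi$ is idempotent, they are therefore all $0$ or all $1$. So $\varphi$ or $1-\varphi$ is an idempotent that kills the socle, and hence is zero.
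\end{proof}

\end{document}
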